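\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\pr{\operatorname{pr}}
\newcommand\cov{\operatorname{cov}}
\newcommand\dis{\operatorname{dis}}
\newcommand\ls{\operatorname{ls}}
\newcommand\rs{\operatorname{rs}}
\newcommand\sep{\operatorname{sep}}
\newcommand\dom{\operatorname{dom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{question}{Question}

\numberwithin{equation}{section}

\title[Compact unions of separated spaces]
{Compact unions of fewer than continuum many left- or right-separated
spaces are scattered}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider the question of whether a compact space without isolated
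points can be covered by fewer than $\mathfrak c$ left-separated
subspaces, or by fewer than $\mathfrak c$ right-separated subspaces. It
cannot, even if both kinds are used together, and $2^\lambda$ such
subspaces are needed when all points have character at least $\lambda$.
The proof counts the fibers of the projection given by an elementary
submodel. We also answer a question of Juh\'asz and Szentmikl\'ossy with
a ZFC example of a compact union of $\mathfrak c$ discrete subspaces in
which every non-empty open set has more than $\mathfrak c$ points.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Tk}, Tka\v cenko proved that a regular countably compact space
that is a countable union of left-separated subspaces is compact and
scattered. Gerlits, Juh\'asz and Szentmikl\'ossy \cite{GJS} showed that
a compact space is scattered as soon as it is the union of fewer than
$\cov(\mathcal M)$ left-separated subspaces, where $\cov(\mathcal M)$ is
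the least number of meager sets that cover the reals. This raised the
problem of whether $\cov(\mathcal M)$ can be replaced by $\mathfrak c$.
The same problem arises for right-separated subspaces and for discrete
ones, and it was taken up by Juh\'asz and van Mill in \cite{JvM}.
Gruenhage \cite{Gr} solved the discrete case. He also showed that a
crowded compact space cannot have both a cover by fewer than
$\mathfrak c$ left-separated sets and a cover by fewer than
$\mathfrak c$ right-separated sets, but the problem for each kind alone
remained open. Juh\'asz and Szentmikl\'ossy \cite{JSz} then proved that
$2^\lambda$ discrete sets are needed to cover a compact space whose
points all have character at least $\lambda$. We solve the
left-separated and the right-separated problems. Our main result,
Theorem \ref{main}, gives the bound $2^\lambda$ even for covers in which
the two kinds of subspace are mixed.

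Section 2 collects the facts about separated sets and elementary
submodels on which the argument rests, and Section 3 contains the proof
of the main result. In Section 4 we settle two further questions about
covers by discrete sets. All spaces are Hausdorff. A space is crowded if
it is non-empty and has no isolated points, and an isolated point is
taken to have character $1$. A space is left-separated if it has a
well-ordering whose initial segments are closed, and right-separated if
it has one whose initial segments are open. The right-separated spaces
are exactly the scattered ones. The least infinite number of
left-separated, right-separated, or discrete subspaces that suffices to
cover $X$ is denoted by $\ls(X)$, $\rs(X)$, or $\dis(X)$ respectively.
We work with a common lower bound for these three.

\begin{definition}
A space is separated if it is left-separated or right-separated. For a
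space $X$ we let
$$\sep(X)=\min\{\kappa\geq\omega : X \mbox{ is the union of $\kappa$
many separated subspaces}\}.$$
\end{definition}

The dispersion character $\Delta(X)$ is the least cardinality of a
non-empty open subset of $X$. It was asked in \cite{JSz} whether
$\dis(X)\geq\Delta(X)$ for every compact $X$. Spadaro proved this for
several classes of compact spaces \cite{Sp2} and found non-compact Baire
spaces for which it fails \cite{Sp1}. We show in ZFC that the answer is
negative. The inequality that does hold for compact spaces is
$\Delta(X)\leq 2^{\sep(X)}$, and $\Delta(X)=2^{\dis(X)}$ can occur
(Theorems \ref{density} and \ref{delta}).

It is also recorded as unknown in \cite{Sp2} whether Gruenhage's
inequality $\dis(X)\geq\mathfrak c$ extends to crowded countably compact
spaces. For regular spaces this turns out to be independent of ZFC
(Corollary \ref{indep}). Our example uses $\mathfrak b=\mathfrak c$, and
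we have not been able to remove that hypothesis.

\begin{question}
Is there, in ZFC, a crowded regular countably compact space $X$ with
$\dis(X)=\omega_1$?
\end{question}

The main proof has a parallel in the work of Dow and Juh\'asz
\cite{DJ} on densely $k$-separable compacta. They partition a compact
space into fibers of projections given by elementary submodels and show
that there are many fibers \cite[Lemma 3.1]{DJ}. They set this against
the fact that a compact left-separated set whose points lie in distinct
fibers is countable \cite[Lemma 2.8]{DJ}, which builds on \cite{GJ}. We
make a similar comparison with a whole cover in place of one
left-separated set. The main step is Lemma \ref{key}: if the members of
a cover by separated sets belong to the model, then every fiber contains
a point of the model. To produce many fibers we use the classical
construction behind the \v Cech--Posp\'\i\v sil theorem. Here
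${}^{<\lambda}2$ is the tree of $0$--$1$ sequences of length less than
$\lambda$.

\begin{proposition}[\cite{CP}, see also \cite{Ju}]\label{CP}
Let $\lambda$ be an infinite cardinal and let $X$ be a non-empty compact
space with $\chi(x,X)\geq\lambda$ for all $x\in X$. There are non-empty
closed sets $F_s\subset X$, for $s\in{}^{<\lambda}2$, such that
$F_t\subset F_s$ whenever $s\subset t$, and
$F_{s^\frown 0}\cap F_{s^\frown 1}=\emptyset$ for all $s$.
\end{proposition}

We recall the reason. If $\lambda=\omega$, one uses closures of
non-empty open sets. If $\lambda>\omega$, one takes intersections at
limit levels and keeps $F_s$ equal to an intersection of at most
$|\dom s|+\omega$ open sets. Character and pseudocharacter agree in
compact spaces, so $F_s$ has two distinct points. Its successors are
obtained by intersecting it with disjoint closed $G_\delta$ sets
containing these points.

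\begin{corollary}\label{many}
Let $X$ and $\lambda$ be as in Proposition \ref{CP} and let
$\omega\leq\kappa<2^\lambda$. There are a family $\mathcal H$ of at most
$\kappa$ closed subsets of $X$ and a set $Y\subset X$ with $|Y|>\kappa$
such that any two distinct points of $Y$ lie in disjoint members of
$\mathcal H$.
\end{corollary}

\begin{proof}
Let $\nu$ be the least cardinal with $2^\nu>\kappa$. Then
$\omega\leq\nu\leq\min\{\kappa,\lambda\}$, and
$\mathcal H=\{F_s : s\in{}^{<\nu}2\}$ has cardinality at most
$\nu\cdot\kappa=\kappa$. Form $Y$ by choosing a point of
$\bigcap_{\xi<\nu}F_{b\restriction\xi}$ for each $b:\nu\to 2$.
\end{proof}

\section{Elementary properties of $\sep(X)$}

Discrete spaces are both left- and right-separated, and each of these
two properties passes to subspaces. This gives our first observation.

\begin{proposition}\label{mono}
For every space $X$, both $\ls(X)$ and $\rs(X)$ lie between $\sep(X)$
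and $\dis(X)$. If $Y\subset X$, then $\sep(Y)\leq\sep(X)$.
\end{proposition}

In the main proof, a separated set is used through a monotone chain of
closed sets.

\begin{proposition}\label{isolated}
Let $S=\{x_\xi:\xi<\nu\}$ be a one-to-one enumeration of a subspace of
$X$, and let $\xi<\nu$.
\begin{enumerate}
\item If the initial segments are closed in $S$, then $x_\xi$ is an
isolated point of $\overline{\{x_\eta:\eta\leq\xi\}}$.
\item If the initial segments are open in $S$, then $x_\xi$ is an
isolated point of $\overline{\{x_\eta:\xi\leq\eta<\nu\}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) the point $x_\xi$ is outside the closure of
$\{x_\eta:\eta<\xi\}$, and in (2) it is outside the closure of
$\{x_\eta:\xi<\eta<\nu\}$. In each case the set in the statement is
obtained by adding $x_\xi$ to that closure.
\end{proof}

The following standard set mapping argument will be needed in Section 4.

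\begin{proposition}\label{loccount}
If each point of $X$ has a countable compact neighborhood, then
$\dis(X)\leq\omega_1$.
\end{proposition}

\begin{proof}
Countable compact spaces are scattered, so $X$ is scattered. Fix a
well-ordering of $X$ with open initial segments. Each $x$ has a
countable neighborhood $U_x$ whose other points all precede $x$. By
recursion choose $g(x)\in\omega_1\setminus g(U_x\setminus\{x\})$. The
sets $U_x$ witness that $g^{-1}(\alpha)$ is discrete for each
$\alpha<\omega_1$.
\end{proof}

We turn to elementary submodels, for which \cite{Dow} is a general
reference. A compact space $X$ will be regarded as a closed subspace of
a cube $[0,1]^\mu$. By a \emph{model for $X$} we mean an elementary
submodel $M$ of $H(\theta)$ with $X,\mu\in M$, where $\theta$ is a
regular cardinal that is large enough for the objects under discussion.
Finite subsets of $M$ are elements of $M$, and finite elements of $M$
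are subsets of $M$. If $\kappa\cup\{\kappa\}\subset M$, then every
element of $M$ of cardinality at most $\kappa$ is a subset of $M$.

As in \cite{DJ}, $\pr_M$ is the projection of $[0,1]^\mu$ onto
$[0,1]^{\mu\cap M}$. We write $\mathcal Z_M$ for the partition of $X$
into the non-empty fibers of $\pr_M\restriction X$.

\begin{lemma}\label{fibers}
Let $M$ be a model for a compact space $X$ and let $Z\in\mathcal Z_M$.
\begin{enumerate}
\item $Z$ is the intersection of the closed subsets of $X$ that contain
$Z$ and belong to $M$.
\item If $F,H\in M$ are disjoint closed subsets of $X$, then $Z$ does
not meet both of them.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it is enough to use the sets $\{x\in X: p\leq x(\gamma)\leq q\}$
with $\gamma\in\mu\cap M$ and $p,q$ rational. For (2), consider the
compact sets
$$\{(x,y)\in F\times H : x\restriction a=y\restriction a\},$$
where $a$ ranges over the finite subsets of $\mu$. They form a downward
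directed family with empty intersection, so one of them is empty. By
elementarity this happens for some $a\in M$. Then $a\subset\mu\cap M$,
and so $\pr_M(F)\cap\pr_M(H)=\emptyset$.
\end{proof}

A non-empty set of ordinals that belongs to $M$ has its least element in
$M$. To handle several left-separated sets at once we need the
corresponding fact for tuples. It follows from the version for ordinals
of Dickson's lemma \cite{Di}, whose proof we include.

\begin{lemma}\label{dickson}
Let $M$ be an elementary submodel of $H(\theta)$ and let $R\in M$ be a
set of ordinal-valued functions with a common finite domain $a$. For
each $\rho\in R$ there is a $\tau\in R\cap M$ such that
$\tau(\alpha)\leq\rho(\alpha)$ for all $\alpha\in a$.
\end{lemma}

\begin{proof}
Order $R$ coordinatewise. Every infinite sequence of ordinals has a
non-decreasing infinite subsequence. Applying this to one coordinate
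after another, we see that the same is true of sequences in $R$.
Therefore $R$ has no infinite strictly decreasing sequence and no
infinite set of pairwise incomparable elements. By the first fact, there
is a minimal element $\tau$ of $R$ with $\tau\leq\rho$. By the second,
the set of minimal elements of $R$ is finite. That set belongs to $M$,
and hence $\tau\in M$.
\end{proof}

\section{On compact unions of separated spaces}

The next lemma amounts to saying that $X\cap M$ is compact in the
topology generated by the open sets that belong to $M$. For scattered
compact spaces this is known; see Junqueira and Tall \cite{JT}. The step
in which a compact set is cut down to a finite set by finitely many
closures is modeled on the treatment of discrete sets in \cite{Gr}. The
closure of a discrete member of the cover belongs to $M$. The difficulty
here is that the closures of the segments of a separated set need not.

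\begin{lemma}\label{key}
Let $X$ be a compact space, let $\kappa=\sep(X)$, and let $M$ be a model
for $X$ with $\kappa\subset M$. Then every member of $\mathcal Z_M$
contains a point of $M$. In particular, $|\mathcal Z_M|\leq|M|$.
\end{lemma}

\begin{proof}
By elementarity, $M$ contains a cover
$\langle S_\alpha:\alpha<\kappa\rangle$ of $X$, a set $A\subset\kappa$,
and a sequence of one-to-one enumerations
$S_\alpha=\{x^\alpha_\xi:\xi<\nu_\alpha\}$, such that the initial
segments are closed in $S_\alpha$ when $\alpha\in A$ and open in
$S_\alpha$ when $\alpha\notin A$. Since $\kappa\subset M$, each of these
enumerations is itself in $M$.

Fix $Z\in\mathcal Z_M$. Among the families of closed subsets of $X$ that
are contained in $M$ and have the finite intersection property, choose a
maximal one, $\mathcal F$, that includes all the closed supersets of $Z$
in $M$. Then $\mathcal F$ is closed under finite intersections. The set
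$K=\bigcap\mathcal F$ is non-empty and compact, and $K\subset Z$ by
Lemma \ref{fibers}(1). Maximality and compactness give, respectively,
the following two facts.
\begin{enumerate}
\item[(a)] A closed set that belongs to $M$ and meets $K$ contains $K$.
\item[(b)] A closed set that is disjoint from $K$ is disjoint from some
member of $\mathcal F$.
\end{enumerate}
We suppose that $K\cap M=\emptyset$ and derive a contradiction.

We first check that no point $x$ of $K$ is an isolated point of a closed
set $H\in M$. Suppose otherwise. The set $H'$ of non-isolated points of
$H$ is closed, belongs to $M$, and omits $x$. By (a) it is disjoint from
$K$, and by (b) it is disjoint from some $F\in\mathcal F$. Now $F\cap H$
is compact and discrete, so it is a finite element of $M$. This gives
$x\in F\cap H\subset M$, contrary to our supposition.

Next we show that $K\cap S_\alpha=\emptyset$ for each
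$\alpha\in\kappa\setminus A$. For $\xi\leq\nu_\alpha$ put
$$T_\xi=\overline{\{x^\alpha_\eta:\xi\leq\eta<\nu_\alpha\}}.$$
This decreasing sequence belongs to $M$ and its last term is empty. Let
$\sigma$ be least with $T_\sigma\cap K=\emptyset$, and use (b) to find
$F\in\mathcal F$ with $T_\sigma\cap F=\emptyset$. Because $K\subset F$,
the ordinal $\sigma$ is also the least one for which
$T_\sigma\cap F=\emptyset$. Hence $\sigma\in M$. Suppose now that
$x^\alpha_\xi\in K$. Then $\xi<\sigma$. The closed set
$H=\bigcap_{\eta<\sigma}T_\eta$ belongs to $M$, and it meets $K$ by
compactness. By (a) we have
$$x^\alpha_\xi\in K\subset H\subset T_\xi .$$
Proposition \ref{isolated}(2) then shows that $x^\alpha_\xi$ is isolated
in $H$, which the previous paragraph excludes.

Thus $K$ is covered by the left-separated sets $S_\alpha$,
$\alpha\in A$. For $\alpha\in A$ and $\xi<\nu_\alpha$ put
$$L(\alpha,\xi)=\overline{\{x^\alpha_\eta:\eta\leq\xi\}}.$$
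By compactness and Zorn's lemma there is a maximal set $P$ of such pairs
$(\alpha,\xi)$ for which
$$E=K\cap\bigcap\{L(\alpha,\xi):(\alpha,\xi)\in P\}$$
is non-empty. For each $x\in E$ choose $\alpha_x\in A$ and $\xi_x$ with
$x=x^{\alpha_x}_{\xi_x}$. Since $x\in E\cap L(\alpha_x,\xi_x)$, the
maximality of $P$ implies that $(\alpha_x,\xi_x)\in P$. By Proposition
\ref{isolated}(1) there is an open set $U_x$ such that
\begin{equation}\label{single}
U_x\cap L(\alpha_x,\xi_x)=\{x\}.
\end{equation}
It follows that the compact set $E$ is discrete, and so it is finite.

The members of $\mathcal F$, together with the sets $L(\alpha,\xi)$ for
$(\alpha,\xi)\in P$, have intersection $E$. By compactness there are
$F\in\mathcal F$ and a finite $P_0\subset P$ such that
$$F\cap\bigcap\{L(\alpha,\xi):(\alpha,\xi)\in P_0\}
\subset\bigcup_{x\in E}U_x .$$
We may enlarge $P_0$ so that it contains $(\alpha_x,\xi_x)$ for every
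$x\in E$. By \eqref{single}, the set on the left is then exactly $E$.
Let $a$ be the set of first coordinates of members of $P_0$. For
$\tau\in\prod_{\alpha\in a}\nu_\alpha$ define
$$E_\tau=F\cap\bigcap_{\alpha\in a}L(\alpha,\tau(\alpha)).$$
For $\alpha\in a$, let $\rho(\alpha)$ be the least $\xi$ with
$(\alpha,\xi)\in P_0$. The sets $L(\alpha,\xi)$ increase with $\xi$, and
therefore $E_\rho=E$.

The function $\rho$ need not be in $M$. However $F\in M$, and $a\in M$
because $a$ is a finite subset of $\kappa$. So the map
$\tau\mapsto E_\tau$ and the set $R=\{\tau:E_\tau\neq\emptyset\}$ belong
to $M$. Since $\rho\in R$, Lemma \ref{dickson} provides a
$\tau\in R\cap M$ that is coordinatewise at most $\rho$. Then
$$\emptyset\neq E_\tau\subset E_\rho=E\subset K .$$
Being a finite element of $M$, the set $E_\tau$ is a subset of $M$. This
contradicts $K\cap M=\emptyset$.
\end{proof}

The main theorem now follows by counting fibers.

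\begin{theorem}\label{main}
Let $\lambda$ be an infinite cardinal and let $X$ be a non-empty compact
space with $\chi(x,X)\geq\lambda$ for all $x\in X$. Then
$\sep(X)\geq 2^\lambda$, and so $\ls(X)\geq 2^\lambda$ and
$\rs(X)\geq 2^\lambda$. In particular, a compact space that is the union
of fewer than $\mathfrak c$ separated subspaces is scattered.
\end{theorem}

\begin{proof}
Suppose that $\kappa=\sep(X)<2^\lambda$, and take $\mathcal H$ and $Y$
from Corollary \ref{many}. Let $M$ be a model for $X$ of cardinality
$\kappa$ with $\kappa\cup\mathcal H\subset M$. By Lemma \ref{fibers}(2),
distinct points of $Y$ lie in distinct members of $\mathcal Z_M$. Hence
$|\mathcal Z_M|>\kappa=|M|$, contradicting Lemma \ref{key}.

A compact space that is not scattered has a crowded closed subspace. The
last assertion follows by applying the case $\lambda=\omega$ to that
subspace and using Proposition \ref{mono}.
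\end{proof}

The Cantor cube of weight $\lambda$ has only $2^\lambda$ points, so the
bound is exact. We give two more applications of Lemma \ref{key}. The
first extends the fact, used in \cite[Lemma 2.8]{DJ}, that a
first-countable compact left-separated space is countable.

\begin{theorem}\label{image}
If $Y$ is a continuous image of a compact space $X$, then
$|Y|\leq\sep(X)\cdot\chi(Y)$.
\end{theorem}

\begin{proof}
Let $f$ map $X$ continuously onto $Y$ and put
$\kappa=\sep(X)\cdot\chi(Y)$. Take a model $M$ for $X$ of cardinality
$\kappa$ such that $\kappa\cup\{\kappa\}\subset M$ and such that $f$ and
the space $Y$ belong to $M$. Given $x\in X$, let $Z$ be the member of
$\mathcal Z_M$ containing $x$, and use Lemma \ref{key} to pick
$m\in Z\cap M$. The point $f(m)$ is in $M$, so it has a local base that
is a subset of $M$. If $f(x)\neq f(m)$, choose a member $V$ of this base
that omits $f(x)$. Then $\{m\}$ and $X\setminus f^{-1}(V)$ are disjoint
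closed sets in $M$ that both meet $Z$, contrary to Lemma
\ref{fibers}(2). Therefore $Y=f(X\cap M)$.
\end{proof}

The second application uses a chain of models.

\begin{theorem}\label{density}
Let $X$ be a non-empty compact space and let $\kappa=\sep(X)$. Every
non-empty open subset of $X$ contains a non-empty open set $U$ with
$d(U)\leq\kappa$ and $|U|\leq 2^\kappa$. Consequently
$$d(X)\leq c(X)\cdot\sep(X)\qquad\mbox{and}\qquad
\Delta(X)\leq 2^{\sep(X)} .$$
\end{theorem}

\begin{proof}
Suppose that $U_0$ is a non-empty open set all of whose non-empty open
subsets have density greater than $\kappa$. Then none of these subsets
is contained in the closure of a set of cardinality at most $\kappa$.
Let $M_0$ be a model for $X$ of cardinality $\kappa$ with
$\kappa\subset M_0$. Given $U_n$ and $M_n$, choose a non-empty open set
$U_{n+1}$ with
$$\overline{U_{n+1}}\subset U_n\setminus\overline{X\cap M_n},$$
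and then a model $M_{n+1}\supset M_n$ of cardinality $\kappa$ with
$U_{n+1}\in M_{n+1}$. The union $M$ of this chain is a model for $X$.
Choose $Z\in\mathcal Z_M$ that meets the non-empty set
$\bigcap_n\overline{U_n}$. By Lemma \ref{key} there are $n\in\omega$ and
$m\in Z\cap M_n$. Now $\{m\}$ and $\overline{U_{n+1}}$ are disjoint
closed sets in $M$ that both meet $Z$, which is impossible.

So every non-empty open set contains a non-empty open $U$ with
$d(U)\leq\kappa$. By regularity $w(\overline U)\leq 2^\kappa$, and
Theorem \ref{image}, applied to the identity map of $\overline U$, gives
$|\overline U|\leq 2^\kappa$. Finally, a maximal disjoint family of such
sets $U$ has dense union and has at most $c(X)$ members. This yields the
bound on $d(X)$.
\end{proof}

\section{On covers by discrete subspaces}

We begin with the question of whether $\dis(X)\geq\Delta(X)$ for compact
$X$. Spadaro's non-compact example in \cite{Sp1}, which adapts a space
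of Bailey and Gruenhage, attaches a large almost disjoint family to each
node of a tree of height $\omega$. We follow that pattern, but attach a
compact space to each node.

\begin{lemma}\label{iterate}
Let $K$ be an infinite compact space whose set $I$ of isolated points is
dense. There is a crowded compact space $X$ such that
$$\dis(X)\leq|I|^\omega\cdot\dis(K)\qquad\mbox{and}\qquad
|K\setminus I|\leq\Delta(X)\leq|X|\leq|I|^\omega\cdot|K| .$$
\end{lemma}

\begin{proof}
Let $K^*$ be $K$ with one new isolated point $*$, and let $S$ be the set
of finite sequences from $I$. Define $X$ to be the set of all
$x\in(K^*)^S$ such that $x(\emptyset)\neq *$ and, for all $s\in S$ and
$i\in I$,
$$x(s^\frown i)\neq *\quad\mbox{if and only if}\quad x(s)=i .$$
The sets $\{*\}$ and $\{i\}$ are clopen in $K^*$. So $X$ is closed in
the product and is compact.

For $x\in X$, the set $\{s: x(s)\neq *\}$ is a chain that is closed
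under initial segments. If it is infinite, then its union is a sequence
$b:\omega\to I$, and $x$ is determined by the equations
$x(b\restriction n)=b(n)$. We call this point $x_b$. Otherwise the chain
has a last element $s$, the value $z=x(s)$ lies in $K\setminus I$, and
$x$ is determined by $s$ and $z$. We call this point $x_{s,z}$. Every
pair $(s,z)\in S\times(K\setminus I)$ occurs in this way. The upper
bound on $|X|$ follows. If $D\subset K\setminus I$ is discrete and
$s\in S$, then coordinate $s$ witnesses that $\{x_{s,z}:z\in D\}$ is
discrete. Covering the points $x_b$ by singletons, we obtain the bound
on $\dis(X)$.

For $s\in S$, the set $X_s=\{x\in X:x(s)\neq *\}$ contains $x_{s,z}$ for
all $z\in K\setminus I$, and it contains infinitely many of the points
$x_b$. It therefore remains only to show that each basic neighborhood
$U$ of a point $x\in X$ contains some $X_s$. Let $e\subset S$ be the
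finite set of coordinates restricted by $U$. If $x=x_b$, take $n$
greater than the length of every member of $e$. All points of
$X_{b\restriction n}$ agree with $x$ on $e$, so
$X_{b\restriction n}\subset U$. If $x=x_{s,z}$, let $V$ be the
neighborhood of $z$ that $U$ prescribes at coordinate $s$. Since
$V\cap I$ is infinite, there is an $i\in V\cap I$ such that $s^\frown i$
is not an initial segment of any member of $e$. Each point of
$X_{s^\frown i}$ has value $i$ at $s$ and agrees with $x$ on
$e\setminus\{s\}$. Hence $X_{s^\frown i}\subset U$.
\end{proof}

\begin{theorem}\label{delta}
There is a crowded compact space $X$ with
$\dis(X)=\mathfrak c<\Delta(X)$. Moreover, for each strong limit
cardinal $\nu$ of uncountable cofinality there is a compact space $X$
with $\dis(X)=\nu$ and $\Delta(X)=2^\nu$.
\end{theorem}

\begin{proof}
For an infinite cardinal $\nu$, let $T$ be the tree of $0$--$1$
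sequences of length at most $\nu$. Give $T$ the interval topology, whose
base consists of $\{\emptyset\}$ and the sets
$\{u: r\subsetneq u\subseteq t\}$ for $r\subsetneq t$. This topology is
Hausdorff. For each $t$, the set $\{u:u\subseteq t\}$ is an open copy of
the compact ordinal space $\dom t+1$. Let $K$ be the one-point
compactification of $T$.

The isolated points of $K$ are the root and the sequences of successor
length. They form a dense set $I$ of cardinality $2^{<\nu}$, while
$|K\setminus I|=|K|=2^\nu$. Each level of $T$ is discrete, so
$\dis(K)\leq\nu\leq 2^{<\nu}$. Lemma \ref{iterate} gives a crowded
compact $X$ with
$$\dis(X)\leq(2^{<\nu})^\omega\qquad\mbox{and}\qquad\Delta(X)=2^\nu .$$

Take first for $\nu$ the least cardinal with $2^\nu>\mathfrak c$. Then
$2^{<\nu}=\mathfrak c$, so $\dis(X)\leq\mathfrak c<\Delta(X)$, and
$\dis(X)=\mathfrak c$ by Theorem \ref{main}. If instead $\nu$ is a
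strong limit cardinal of uncountable cofinality, then
$(2^{<\nu})^\omega=\nu$ and so $\dis(X)\leq\nu$. Theorem \ref{density}
gives $2^\nu\leq 2^{\dis(X)}$, which rules out $\dis(X)<\nu$.
\end{proof}

Finally we consider countably compact spaces. Call a space \emph{good}
if it is countably compact, has cardinality at most $\mathfrak c$, and
each of its points has a countable compact open neighborhood. Good
spaces are zero-dimensional, first-countable, and sequentially compact.
The next lemma is proved by van Douwen's method for constructing such
spaces from $\mathfrak b=\mathfrak c$ (see \cite{vD}).

\begin{lemma}\label{extend}
Assume $\mathfrak b=\mathfrak c$. Let $Y$ be the topological sum of good
spaces $Y_n$, $n\in\omega$, and let $f$ be a continuous map from $Y$
into a non-empty first-countable sequentially compact space $L$. Then
$Y$ is an open subspace of a good space $W$ such that $f$ extends to a
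continuous map $g:W\to L$.
\end{lemma}

\begin{proof}
Take distinct new points $p_\xi$, $\xi<\mathfrak c$, and put
$W_\xi=Y\cup\{p_\eta:\eta<\xi\}$ for $\xi\leq\mathfrak c$. List the
countably infinite subsets of $W=W_{\mathfrak c}$ as
$\langle A_\xi:\xi<\mathfrak c\rangle$, with each set appearing
cofinally often. By recursion we give $W_\xi$ a Hausdorff topology in
which every point has a countable compact open neighborhood and every
earlier $W_\eta$ is an open subspace. At the same time we extend $f$ to
a continuous map $g$ on $W_\xi$. At limit stages the union of the
earlier topologies is taken as a base.

Suppose that $W_\xi$ has been constructed. If $A_\xi$ is not a closed
discrete subset of $W_\xi$, add $p_\xi$ as an isolated point and choose
$g(p_\xi)$ arbitrarily. Assume now that $A_\xi$ is a closed discrete
subset of $W_\xi$. Each $Y_n$ is countably compact, so it is closed in
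the first-countable space $W_\xi$ and has finite intersection with
$A_\xi$. Choose distinct points $a_n\in A_\xi$ such that the sequence of
values $g(a_n)$ converges to some $l\in L$, and let $\{V_n:n\in\omega\}$
be a decreasing local base at $l$. After passing to a subsequence we may
assume that $a_n$ lies in the open set
$$O_n=g^{-1}(V_n)\setminus(Y_0\cup\dots\cup Y_n).$$
Fix a decreasing local base $\{B(n,k):k\in\omega\}$ at $a_n$ consisting
of countable compact open subsets of $O_n$.

For each $\eta<\xi$ take a compact open neighborhood $C_\eta$ of
$p_\eta$. It contains only finitely many of the $a_n$. So there is an
$h_\eta:\omega\to\omega$ such that $B(n,h_\eta(n))$ misses $C_\eta$ for
all but finitely many $n$. Since $|\xi|<\mathfrak b$, a single function
$h$ eventually dominates every $h_\eta$. Put $B_n=B(n,h(n))$. Each $Y_m$
and each $C_\eta$ meets $B_n$ for only finitely many $n$, so the
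sequence $\langle B_n:n\in\omega\rangle$ is locally finite in $W_\xi$.
Declare the sets
$$\{p_\xi\}\cup\bigcup_{n\geq k}B_n\qquad(k\in\omega)$$
to be a local base at $p_\xi$, and set $g(p_\xi)=l$. These neighborhoods
are countable and compact. The space $W_{\xi+1}$ is Hausdorff by local
finiteness, and $g$ is continuous at $p_\xi$ because
$g(B_n)\subset V_n$. The points $a_n$ converge to $p_\xi$.

Every countably infinite subset of $W$ is equal to $A_\xi$ for some
$\xi$ with $A_\xi\subset W_\xi$, and it then has an accumulation point
in $W_{\xi+1}$. Thus $W$ is countably compact, and so it is good.
\end{proof}

\begin{theorem}\label{cc}
If $\mathfrak b=\mathfrak c$, then there is a crowded zero-dimensional
countably compact space $X$ with $\dis(X)\leq\omega_1$.
\end{theorem}

\begin{proof}
We construct good spaces $X_\alpha$, $\alpha<\omega_1$, and continuous
retractions $r^\alpha_\beta:X_\alpha\to X_\beta$ for $\beta\leq\alpha$,
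so that
\begin{enumerate}
\item $X_\beta$ is an open subspace of $X_\alpha$ for $\beta\leq\alpha$,
\item $r^\beta_\gamma\circ r^\alpha_\beta=r^\alpha_\gamma$ for
$\gamma\leq\beta\leq\alpha$.
\end{enumerate}
As a retract, $X_\beta$ is also closed in $X_\alpha$. Let $X_0$ be a
single point. Let $X_{\alpha+1}$ be the sum of $X_\alpha$ and a disjoint
copy of it, and let $r^{\alpha+1}_\alpha$ send each point of the copy to
its original. The other retractions on $X_{\alpha+1}$ are determined by
(2).

Let $\alpha\leq\omega_1$ be a limit ordinal and assume that the
construction has been carried out below $\alpha$. Let
$L_\alpha\subset\prod_{\beta<\alpha}X_\beta$ be the inverse limit of the
system so far. Define
$f_\alpha:\bigcup_{\gamma<\alpha}X_\gamma\to L_\alpha$ by setting, for
$y\in X_\gamma$,
$$f_\alpha(y)(\beta)=
\begin{cases}
r^\gamma_\beta(y)&\mbox{if }\beta\leq\gamma,\\
y&\mbox{if }\gamma\leq\beta<\alpha .
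\end{cases}$$
Since the maps are retractions satisfying (2), this does not depend on
the choice of $\gamma$. The restriction of $f_\alpha$ to $X_\gamma$ is
an embedding, because it is continuous and the projection to coordinate
$\gamma$ is a left inverse for it.

If $\alpha<\omega_1$, give $Y=\bigcup_{\gamma<\alpha}X_\gamma$ the
topology in which each $X_\gamma$ is an open subspace, and fix a
strictly increasing sequence $\langle\alpha_n:n\in\omega\rangle$ cofinal
in $\alpha$. Then $Y$ is the sum of the good spaces $X_{\alpha_0}$ and
$X_{\alpha_{n+1}}\setminus X_{\alpha_n}$, $n\in\omega$, and $f_\alpha$
is continuous on $Y$. The space $L_\alpha$ is closed in a countable
product of good spaces, so it is first-countable and sequentially
compact. Lemma \ref{extend} provides a good space $X_\alpha$ in which
$Y$ is open and a continuous extension $g:X_\alpha\to L_\alpha$ of
$f_\alpha$. For $\beta<\alpha$ put $r^\alpha_\beta(x)=g(x)(\beta)$.
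These maps are retractions, and they satisfy (2) because $g$ takes its
values in $L_\alpha$. This completes the recursion.

Let $X\subset L_{\omega_1}$ be the range of $f_{\omega_1}$. It is
zero-dimensional, and it is the increasing union of the good subspaces
$f_{\omega_1}(X_\alpha)$, $\alpha<\omega_1$. Every countable subset of
$X$ lies in one of them, so $X$ is countably compact. By Proposition
\ref{loccount}, $\dis(X)\leq\omega_1$. The sets
$\{x\in X:x(\alpha)\in U\}$, with $\alpha<\omega_1$ and $U$ a non-empty
open subset of $X_\alpha$, form a base for $X$. If $u\in U$ and $u'$ is
its copy in $X_{\alpha+1}$, then such a set contains the distinct points
$f_{\omega_1}(u)$ and $f_{\omega_1}(u')$. Hence $X$ is crowded.
\end{proof}

\begin{corollary}\label{indep}
The statement that $\dis(X)\geq\mathfrak c$ for every crowded regular
countably compact space $X$ is independent of ZFC.
\end{corollary}

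\begin{proof}
Such a space is Baire and its discrete subspaces are nowhere dense, so
$\dis(X)\geq\omega_1$. The statement therefore holds under CH. By
Theorem \ref{cc} it fails whenever $\mathfrak b=\mathfrak c>\omega_1$,
and in particular under Martin's Axiom with the negation of CH.
\end{proof}

\end{document}
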